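\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\RR{\mathcal{R}}
\def\ft{\mathfrak{t}}
\def\Ad{\mathrm{Ad}}
\def\KZ{\mathrm{KZ}}

\begin{document}
\title{Rational Associators for Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\small We define associators for a complex reflection group, recall
what is known about them, and state the results.}
\vskip3mm

Let $V$ be a finite dimensional complex vector space and
$W\subset GL(V)$ a finite group generated by complex reflections. Let
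$\A$ be the set of reflecting hyperplanes. For $H\in\A$ we choose a
linear form $\alpha_H$ with kernel $H$. The pointwise stabilizer of $H$
is cyclic, of order $e_H$ say, and $s_H$ denotes its generator of
determinant $\zeta_H=e^{2\pi i/e_H}$.

The group $W$ acts freely on $X=V\setminus\bigcup_{H\in\A}H$. The
\emph{braid group} $B=\pi_1(X/W)$ is thus an extension of $W$ by
$P=\pi_1(X)$. It is generated by the \emph{braided reflections}
\cite{BMR}. A braided reflection around $H$ is obtained by approaching a
general point of $H$, turning around $H$ through the angle $2\pi/e_H$,
and returning along the image under $s_H$ of the approaching path.

\begin{defn}
The \emph{holonomy Lie algebra} $\ft$ is the graded Lie algebra over
$\Q$ with generators $t_H$ ($H\in\A$) of degree one and relations
\begin{equation}\label{eq:hol}
\Big[t_H,\sum_{H'\supset Z}t_{H'}\Big]=0\qquad(H\supset Z),
\end{equation}
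where $Z$ runs over the intersections of two distinct hyperplanes of
$\A$. The group $W$ acts by $w(t_H)=t_{wH}$. We write $N_d$ for the
unipotent group over $\Q$ with Lie algebra $\ft/\ft_{>d}$. For a field
$k\supset\Q$ we put $N(k)=\varprojlim_d N_d(k)$.
\end{defn}

\begin{defn}\label{def:ass}
An \emph{associator} for $W$ over $k$ is a homomorphism
\[\Phi:B\longrightarrow N(k)\rtimes W\]
which lifts $B\to W$ and sends every braided reflection around $H$ to an
$N(k)$-conjugate of $\exp(t_H/e_H)\,s_H$, for all $H\in\A$.
\end{defn}

Over $\C$ an associator is provided by the monodromy of the
Knizhnik--Zamolodchikov (KZ) connection. Its coefficients are iterated
integrals. In order to study fields of definition or invariant Hermitian
forms for representations of $B$, one wants associators over smaller
fields.

For the symmetric groups these come from Drinfeld's rational associators
\cite{Dr}. Enriquez \cite{En} developed the corresponding theory for the
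groups $G(r,1,n)$, and Marin \cite{Ma1} treated the dihedral groups.
Marin has named the lack of such objects as the main obstacle to
extending the representation theory of the classical braid groups
\cite{Ma2}. He has conjectured that they exist for every $W$, over the
field of definition of $W$ (see \cite{Ma3,Ma4}, and \cite{Ma5} for the
Galois theoretic side of the question). We know of no earlier proof
covering the exceptional groups.

We prove two theorems. The first confirms the conjecture, and shows that
the field of definition of $W$ is not needed. It also makes the
associators of all reflection groups compatible with one another.

\begin{thm}\label{thm:A}
Every finite complex reflection group has an associator over $\Q$. These
associators can be chosen simultaneously in such a way that the
restriction of each one to any parabolic braid subgroup is conjugate,
over $\Q$, to the associator of that subgroup.
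\end{thm}

The precise meaning of the second sentence is equation \eqref{eq:coh}
below. The proof occupies Sections 2 and 3. Its method, descent along a
torsor under a unipotent group, is not new. It goes back to Sullivan's
descent of formality \cite{Su} and to Drinfeld \cite{Dr}. What has to be
shown is that the conjugacy conditions fit into such a torsor. For this
we need neither a presentation of $B$ nor analogues of the pentagon and
hexagon equations.

The second result, Theorem~\ref{thm:B}, concerns Marin's generalization
of the Krammer representation \cite{Ma4}. We show that it has a rational
form, and that it is unitarizable in the expected range of parameters
for every group for which it is defined. Unitarizability was known for
Coxeter groups and left open in general in \cite{Ma4}. Section 5
contains two further consequences of Theorem~\ref{thm:A}.

\section{The Knizhnik--Zamolodchikov associator}

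{\small We construct associators over $\C$ and determine their behaviour
near the strata of the arrangement.}
\vskip3mm

Fix a base point $x_0\in X$. An element of $B$ is a pair $(\gamma,w)$,
where $w\in W$ and $\gamma$ is a homotopy class of paths in $X$ from
$x_0$ to $wx_0$. Paths are composed from left to right, and
$(\gamma,w)(\gamma',w')=(\gamma\cdot w\gamma',ww')$. Put
\[\Omega=\frac1{2\pi i}\sum_{H\in\A}t_H\,\frac{d\alpha_H}{\alpha_H}.\]
This form is closed, and $\Omega\wedge\Omega=0$ by \eqref{eq:hol} (see
\cite{Ko}). Let $T(\gamma)\in N(\C)$ be the end value of the solution of
$dT=T\Omega$ along $\gamma$ with initial value $1$. Then
$T(\gamma\cdot\gamma')=T(\gamma)T(\gamma')$ and
$T(w\gamma)=w(T(\gamma))$. Therefore
\[\Phi^{\KZ}(\gamma,w)=T(\gamma)\,w\]
defines a homomorphism $B\to N(\C)\rtimes W$. We shall use the following
fact.

\begin{thm}[Kohno \cite{Ko}]\label{thm:ko}
For every $d$ the homomorphism $P\to N_d(\C)$ induced by $\Phi^{\KZ}$
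has Zariski dense image. Every homomorphism from $P$ to a complex
unipotent group of nilpotency class at most $d$ factors through it by a
unique homomorphism of algebraic groups.
\end{thm}

Let $W'\subset GL(V')$ be a second reflection group. All objects
attached to it carry a prime.

\begin{defn}
A \emph{parabolic embedding} of $W'$ in $W$ consists of
\begin{enumerate}
\item a point $z\in V$;
\item an isomorphism $\theta$ from $W'$ to the stabilizer of $z$ in $W$,
which restricts to a bijection between the sets of reflections;
\item an injective linear map $\varphi:V'\to V$ such that
$\varphi\circ w=\theta(w)\circ\varphi$ for all $w\in W'$.
\end{enumerate}
\end{defn}

The rule $H\mapsto\varphi^{-1}(H)$ is then a bijection from the
hyperplanes of $\A$ through $z$ to $\A'$. Since $\varphi$ is injective
and maps roots to roots, this bijection respects intersections of
codimension two. We obtain homomorphisms $\ft'\to\ft$ and
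$N'\rtimes W'\to N\rtimes W$. Both are defined over $\Q$, and both are
denoted by $\iota$.

Put $f_\varepsilon(x)=z+\varepsilon\varphi(x)$. Any compact subset of
$X'$ is mapped into $X$ by $f_\varepsilon$ when $\varepsilon>0$ is small.
Choose a path $\delta$ in $X$ from $x_0$ to $f_{\varepsilon_0}(x_0')$,
with $\varepsilon_0$ small. For $0<\varepsilon\le\varepsilon_0$ let
$\delta_\varepsilon$ be $\delta$ followed by the segment ending at
$f_\varepsilon(x_0')$. The formula
\begin{equation}\label{eq:j}
j(\gamma,w)=\big(\delta_\varepsilon\cdot f_\varepsilon(\gamma)\cdot
\theta(w)\delta_\varepsilon^{-1},\ \theta(w)\big)
\qquad(\varepsilon\text{ small})
\end{equation}
defines a homomorphism $j:B'\to B$. We call it a \emph{parabolic
morphism}. It determines $\theta$, and hence the map $\iota=\iota_j$.

Take for $W'$ the group $\mu_e$ of $e$-th roots of unity acting on $\C$.
Then $B'\simeq\Z$. The images of its positive generator under parabolic
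morphisms are exactly the braided reflections around the hyperplanes
with $e_H=e$.

The next lemma is a standard asymptotic computation; compare \cite{DP}.

\begin{lem}\label{lem:loc}
For every parabolic morphism $j:B'\to B$ there is $g\in N(\C)$ such that
\[\Phi^{\KZ}_W\circ j=\Ad(g)\circ\iota_j\circ\Phi^{\KZ}_{W'}.\]
\end{lem}

\begin{proof}
Put $c=\frac1{2\pi i}\sum_{H\ni z}t_H$. This element is fixed by
$\theta(W')$. It also commutes with every $t_H$ such that $z\in H$. To
see this, group the other hyperplanes through $z$ according to their
intersection with $H$, and apply \eqref{eq:hol}. Thus
$\varepsilon^c=\exp(c\log\varepsilon)$ centralizes the image of $\iota$.

All estimates below are meant in each fixed degree. The terms of
$\Omega$ with $z\notin H$ are holomorphic at $z$. The sum of the other
terms pulls back under $f_\varepsilon$ to $\iota(\Omega')$. Hence
\[T(f_\varepsilon(\gamma))=\iota(T'(\gamma))+O(\varepsilon),\qquad
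\frac{d}{d\varepsilon}T(\delta_\varepsilon)
=T(\delta_\varepsilon)\Big(\frac c\varepsilon+a(\varepsilon)\Big),\]
where $a(\varepsilon)$ is bounded. The element
$g_\varepsilon=T(\delta_\varepsilon)\varepsilon^{-c}$ satisfies
\[\frac{dg_\varepsilon}{d\varepsilon}
=g_\varepsilon\,\varepsilon^c a(\varepsilon)\varepsilon^{-c}.\]
The coefficient in this equation is bounded by a power of
$|\log\varepsilon|$, so it is integrable at $0$. It follows that
$g_\varepsilon$ has a limit $g\in N(\C)$ as $\varepsilon\to0$. By
\eqref{eq:j},
\[\Phi_W^{\KZ}(j(\gamma,w))
=g_\varepsilon\cdot\varepsilon^c\,T(f_\varepsilon(\gamma))\,\theta(w)\,
\varepsilon^{-c}\cdot g_\varepsilon^{-1}.\]
The middle factor differs from $\iota(T'(\gamma)w)$ by
$O(\varepsilon|\log\varepsilon|^r)$ for some $r$. Now let
$\varepsilon\to0$.
\end{proof}

For $W'=\mu_e$ the positive generator of $B'$ is sent by $\Phi^{\KZ}$ to
$\exp(t/e)\,e^{2\pi i/e}$, where $t$ is the generator of $\ft'$. So the
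lemma shows in particular that $\Phi^{\KZ}$ is an associator over $\C$.

\section{Descent to the rational numbers}

{\small We arrange the truncated associators, together with their
conjugating elements, into torsors under unipotent groups. This leads to
the proof of Theorem~\ref{thm:A}.}
\vskip3mm

Let $d\geq1$. A homomorphism $\Phi:B\to N_d(k)\rtimes W$ is called
\emph{normalized} if it lifts $B\to W$ and if, for all $p\in P$, the
degree one part of $\log\Phi(p)$ is
\[\sum_{H\in\A}\Big(\frac1{2\pi i}\int_p\frac{d\alpha_H}{\alpha_H}\Big)t_H.\]
The coefficients here are integers. The truncations of $\Phi^{\KZ}$ are
normalized. So are those of any associator, since $P$ is generated by
the $e_H$-th powers of braided reflections \cite{BMR}.

Let $A_d$ be the group of those automorphisms of the algebraic group
$N_d\rtimes W$ which induce the identity on the quotient $W$ and on the
abelianization of $N_d$. Such an automorphism is given by an automorphism
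of $\ft/\ft_{>d}$ and by the images of the elements of $W$. In this way
$A_d$ is an affine algebraic group over $\Q$.

\begin{lem}\label{lem:trans}
The group $A_d$ is unipotent, and $A_d(\C)$ acts simply transitively on
the set of normalized homomorphisms $B\to N_d(\C)\rtimes W$. Each of
these homomorphisms has Zariski dense image.
\end{lem}

\begin{proof}
An automorphism of $\ft/\ft_{>d}$ which is trivial on the abelianization
is trivial on all quotients of the lower central series. So the image of
$A_d$ in the automorphism group of $N_d$ is unipotent. The kernel is the
vector group of $1$-cocycles of $W$ with values in the centre of $N_d$.
This proves the first assertion.

Let $\Phi$ be normalized, and write $\Phi^{\KZ}$ also for the truncation
of the KZ associator. By Theorem~\ref{thm:ko} there is an endomorphism
$\psi_0$ of $N_d$ with $\psi_0\circ\Phi^{\KZ}=\Phi$ on $P$. It is the
identity on the abelianization, hence an automorphism. Set
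\[\psi\big(n\,\Phi^{\KZ}(b)\big)=\psi_0(n)\,\Phi(b)
\qquad(n\in N_d(\C),\ b\in B).\]
This is well defined, because $\psi_0\circ\Phi^{\KZ}=\Phi$ on $P$. For
fixed $b$ the identity
\[\psi_0\big(\Phi^{\KZ}(b)\,n\,\Phi^{\KZ}(b)^{-1}\big)
=\Phi(b)\,\psi_0(n)\,\Phi(b)^{-1}\]
holds for $n\in\Phi^{\KZ}(P)$, and by density for all $n$. Therefore
$\psi$ is a homomorphism. It belongs to $A_d(\C)$, and
$\Phi=\psi\circ\Phi^{\KZ}$. The uniqueness of $\psi$ and the last
assertion follow from the density of $\Phi^{\KZ}(B)$.
\end{proof}

Choose one reflection group, with a base point, in each isomorphism
class. There are countably many of these. Braid groups are finitely
generated, so there are countably many parabolic morphisms between
them. Exhaust the groups by increasing finite sets $\mathcal W_d$, and
the morphisms by increasing finite sets $\mathcal J_d$. We arrange that
the source and target of each $j\in\mathcal J_d$ belong to groups in
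$\mathcal W_d$. A superscript $W$ will indicate the group under
consideration.

\begin{defn}
Let $Y_d(k)$ be the set of families
$\big((\Phi_W)_{W\in\mathcal W_d},(g_j)_{j\in\mathcal J_d}\big)$ with
the following properties. Each $\Phi_W:B^W\to N_d^W(k)\rtimes W$ is
normalized. For each $j:B^{W'}\to B^W$ in $\mathcal J_d$ we have
$g_j\in N_d^W(k)$ and
\begin{equation}\label{eq:coh}
\Phi_W\circ j=\Ad(g_j)\circ\iota_j\circ\Phi_{W'}.
\end{equation}
\end{defn}

These conditions are polynomial equations over $\Q$ in the $g_j$ and in
the images of finitely many generators. Thus $Y_d$ is an affine
algebraic set defined over $\Q$. By Lemma~\ref{lem:loc},
$Y_d(\C)\neq\emptyset$.

Similarly, let $G_d$ be the set of families $((\psi_W),(h_j))$ with
$\psi_W\in A_d^W$ and $h_j\in N_d^W$, subject to
\begin{equation}\label{eq:G}
\psi_W\circ\iota_j=\Ad(h_j)\circ\iota_j\circ\psi_{W'}.
\end{equation}
This is an algebraic group over $\Q$ for the product
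\[\big((\psi_W),(h_j)\big)\big((\tilde\psi_W),(\tilde h_j)\big)
=\big((\psi_W\tilde\psi_W),(\psi_W(\tilde h_j)h_j)\big).\]
It acts on $Y_d$ by $\Phi_W\mapsto\psi_W\circ\Phi_W$ and
$g_j\mapsto\psi_W(g_j)h_j$.

\begin{prop}\label{prop:tors}
The group $G_d$ is unipotent, $G_d(\C)$ acts simply transitively on
$Y_d(\C)$, and $Y_d(\Q)$ is not empty.
\end{prop}

\begin{proof}
The projection $G_d\to\prod_WA_d^W$ has unipotent image. Its kernel is a
closed subgroup of a product of groups opposite to the $N_d^W$. So $G_d$
is unipotent.

Consider two points $((\Phi_W),(g_j))$ and
$((\tilde\Phi_W),(\tilde g_j))$ of $Y_d(\C)$. By Lemma~\ref{lem:trans}
there are unique $\psi_W$ with $\tilde\Phi_W=\psi_W\circ\Phi_W$. The
only possible choice for $h_j$ is $\psi_W(g_j)^{-1}\tilde g_j$. Equation
\eqref{eq:coh} for the two points shows that \eqref{eq:G} holds on the
image of $\Phi_{W'}$. This image is Zariski dense, so \eqref{eq:G}
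holds. Hence the action is simply transitive.

If the two points are defined over a subfield $k\subset\C$, so is the
element of $G_d$ relating them, because by uniqueness it is fixed by all
automorphisms of $\C$ over $k$. By the Nullstellensatz there is a point
$y\in Y_d(\overline\Q)$. The elements relating $y$ to its Galois
conjugates define a class in $H^1(\Q,G_d)$. This cohomology set is
trivial for a unipotent group in characteristic zero
\cite[III.2.1]{Se}. Therefore some translate of $y$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Truncation gives compatible maps $Y_{d'}\to Y_d$ and $G_{d'}\to G_d$ for
$d'\ge d$. For fixed $d$ the images of the $G_{d'}$ form a decreasing
sequence of closed subgroups of $G_d$. This sequence stabilizes, at
$G_d^\infty$ say. For large $d'$ the images of $Y_{d'}(\C)$ in $Y_d(\C)$
are then nested orbits of $G_d^\infty(\C)$, so they coincide. Call this
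orbit $Y_d^\infty$. It contains a rational point, by
Proposition~\ref{prop:tors} applied to $d'$.

The homomorphism $G_{d+1}^\infty\to G_d^\infty$ is surjective. It is
therefore surjective on Lie algebras. Since the groups are unipotent,
the exponential map shows that it is surjective on rational points. Any
two rational points of $Y_d^\infty$ differ by an element of
$G_d^\infty(\Q)$. Consequently every rational point of $Y_d^\infty$
lifts to a rational point of $Y_{d+1}^\infty$.

We obtain an element of $\varprojlim Y_d(\Q)$. It consists of
homomorphisms $\Phi_W:B^W\to N^W(\Q)\rtimes W$ and elements
$g_j\in N^W(\Q)$ which satisfy \eqref{eq:coh} for all parabolic
morphisms $j$. For $W'=\mu_e$ the normalization forces $\Phi_{W'}$ to
send the positive generator to $\exp(t/e)\,e^{2\pi i/e}$. So
\eqref{eq:coh} for these groups $W'$ says that each $\Phi_W$ is an
associator.
\end{proof}

\begin{rem}
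The proof gives no formula for the coefficients, and no bound on their
growth or on their denominators.
\end{rem}

\section{The generalized Krammer representation}

{\small We show that this representation does not depend on the
associator used to construct it, and deduce its rationality and
unitarizability.}
\vskip3mm

In this section all reflections of $W$ have order two. Let $\RR$ be the
set of reflections. We index hyperplanes, linear forms and generators of
$\ft$ by $\RR$. Let $E$ be the complex vector space with basis
$(v_s)_{s\in\RR}$, on which $W$ acts by $wv_s=v_{wsw^{-1}}$. Fix
$m\in\C$ with $m\ne1$. Following \cite{Ma4}, define a $W$-invariant
symmetric bilinear form on $E$ by
\[(v_s|v_s)=1-m,\qquad
(v_y|v_s)=\#\{u\in\RR\mid usu=y\}\quad(y\ne s).\]
Denote its Gram matrix by $J$, and put
\[p_s(v)=(v_s|v)\,v_s,\qquad \tau_s=s-p_s.\]
The operators $\tau_s$ are self-adjoint, and
$w\tau_sw^{-1}=\tau_{wsw^{-1}}$.

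For an intersection $Z$ of codimension two, let $\RR_Z$ be the set of
reflections fixing $Z$ pointwise. If $s,y\in\RR_Z$ are distinct, then
\begin{equation}\label{eq:count}
(v_y|v_s)=\#\{u\in\RR_Z\mid usu=y\}.
\end{equation}
Indeed, if $usu=y$, then $\alpha_y$ is proportional to
$\alpha_s\circ u=\alpha_s-\lambda\alpha_u$ with $\lambda\ne0$, so
$\alpha_u$ vanishes on $Z$. By \eqref{eq:count}, the self-adjoint
operator $\sum_{u\in\RR_Z}\tau_u$ has $v_s$ as an eigenvector for each
$s\in\RR_Z$. It therefore commutes with $p_s$. It also commutes with
$s$, so the $\tau_s$ satisfy \eqref{eq:hol}.

Let $h$ be a variable. The substitution $t_s\mapsto2\pi ih\,\tau_s$
gives a homomorphism
\[R:N(\C)\rtimes W\longrightarrow GL(E[[h]]).\]
The \emph{generalized Krammer representation} is
$M=R\circ\Phi^{\KZ}$. It is the monodromy of a system of linear
differential equations depending linearly on $h$, so its matrix entries
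are entire functions of $h$.

\begin{lem}\label{lem:rig}
For every associator $\Phi$ over $\C$, the representation $R\circ\Phi$
is conjugate to $M$ by an element of $GL(E[[h]])$ which is congruent to
$1$ modulo $h$.
\end{lem}

\begin{proof}
All conjugations in $GL(E[[h]])$ in this proof are by elements congruent
to $1$. By Lemma~\ref{lem:trans}, applied for all $d$, we have
$\Phi=\psi\circ\Phi^{\KZ}$ with $\psi\in\varprojlim A_d(\C)$. It
suffices to show that $R'=R\circ\psi$ is conjugate to $R$.

The restrictions of $R'$ and $R$ to the finite group $W$ agree modulo
$h$. After conjugating by $|W|^{-1}\sum_wR(w)R'(w)^{-1}$ we may assume
that they are equal. Write $R'(t_s)=2\pi ih\,\tau_s'$. The operators
$\tau_s'$ are $W$-equivariant and satisfy \eqref{eq:hol}.

Both $\Phi$ and $\Phi^{\KZ}$ are associators, so
\[\psi\big(\exp(t_s/2)\,s\big)=n\,\exp(t_s/2)\,s\,n^{-1}\]
for some $n\in N(\C)$. Taking squares gives $\psi(t_s)=\Ad(n)t_s$, and
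then $\psi(s)=nsn^{-1}$. Hence $p_s'=s-\tau_s'$ is conjugate to $p_s$.
Its trace is $1-m$, and its image is a direct summand of rank one which
reduces to $\C v_s$.

The centralizer of $s$ in $W$ acts on this summand by a character of
finite order which is trivial modulo $h$. So it acts trivially. We can
therefore choose generators $v_s'\equiv v_s$ of these summands such that
$wv_s'=v'_{wsw^{-1}}$. The map $v_s'\mapsto v_s$ commutes with $W$.
After conjugating by it we have
\[p_y'(v_s)=a(y,s)\,v_y,\qquad a(y,s)\in\C[[h]],\qquad a(s,s)=1-m.\]

Let $y\ne s$, and let $Z$ be the intersection of their hyperplanes. The
operator $S=\sum_{u\in\RR_Z}\tau_u'$ commutes with $\tau_s'$ and with
$s$. Hence it commutes with $p_s'$, and $Sv_s$ is a multiple of $v_s$.
On the other hand, by \eqref{eq:count}, the coefficient of $v_y$ in
$Sv_s$ is $(v_y|v_s)-a(y,s)$. Thus $a(y,s)=(v_y|v_s)$ for all $y$ and
$s$, which means that $R'=R$.
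\end{proof}

\begin{thm}\label{thm:B}
Let $W$ be a finite complex reflection group whose reflections have
order two, and let $m\ne1$.
\begin{enumerate}
\item The representation $M$ is conjugate over $\C[[h]]$ to a
representation with matrix entries in $\Q[m][[2\pi ih]]$.
\item Suppose that $m$ is real and $\det J\neq0$. For all real $h$
outside a discrete set, $M$ preserves a nondegenerate Hermitian form.
For $h$ near $0$ this form has the signature of $J$.
\item If $m$ is real and $|m-1|\geq|\RR|$, then $M$ is unitarizable for
all sufficiently small real $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi$ be an associator over $\Q$, which exists by
Theorem~\ref{thm:A}. Assertion 1 is then Lemma~\ref{lem:rig}.

For a matrix $Q$ of power series in $h$, let $Q^*$ be the transpose with
conjugated coefficients. The operators $2\pi ih\,\tau_s$ are
skew-Hermitian with respect to $J$. So is every Lie series in them with
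real coefficients. Since $W$ preserves $J$, it follows that $R\circ\Phi$
preserves the Hermitian form $J$. By Lemma~\ref{lem:rig}, the linear
equations
\begin{equation}\label{eq:inv}
M(b)^*\,Q\,M(b)=Q,
\end{equation}
with $b$ in a finite generating set of $B$, have a solution over
$\C[[h]]$ with constant term $J$.

The coefficients of \eqref{eq:inv} lie in the ring $\mathcal O$ of
meromorphic functions on $\C$ which are regular at $0$. This is a
discrete valuation ring with completion $\C[[h]]$. The completion is
flat, so the solutions over $\C[[h]]$ are spanned by the solutions over
$\mathcal O$. Hence there is a solution $Q$ over $\mathcal O$ with
$Q(0)=J$. Replacing $Q$ by $(Q+Q^*)/2$, we may assume that $Q(h)$ is
Hermitian for real $h$. The poles of $Q$ and the zeros of $\det Q$ form
a discrete set which does not contain $0$. This proves assertion 2.

The off-diagonal entries in a row of $J$ are nonnegative, and their sum
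is at most $|\RR|-1$. So $J$ is definite when $|m-1|\ge|\RR|$, and
assertion 3 follows.
\end{proof}

\section{Applications}

We add two consequences of Theorem~\ref{thm:A}. The first produces
unitary representations of $B$ without any rigidity assumption.

\begin{prop}
Let $E$ be a finite dimensional unitary representation of $W$. Let
$(a_H)_{H\in\A}$ be Hermitian operators on $E$ which satisfy
\eqref{eq:hol} and $wa_Hw^{-1}=a_{wH}$. Then there is a real analytic
family of unitary representations $\rho_h$ of $B$ on $E$, defined for
small real $h$, with the following properties. The representation
$\rho_0$ is the given representation of $W$, and $\rho_h$ sends each
braided reflection around $H$ to a conjugate of
$\exp(2\pi ih\,a_H/e_H)\,s_H$.
\end{prop}

\begin{proof}
The group $B$ is finitely presented, and the braided reflections around
a fixed $H$ are conjugate in $B$ \cite{BMR}. Take as unknowns the images
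of a finite set of generators, and one conjugating matrix for each $H$.
The relations of $B$, unitarity and the conjugacy conditions form a
finite system of real analytic equations in $h$ and these unknowns.
Substituting $t_H\mapsto2\pi ih\,a_H$ in a rational associator gives a
solution in formal power series. By Artin's approximation theorem
\cite{Ar} there is a convergent solution with the same constant term.
\end{proof}

We do not claim that $\rho_h$ is the monodromy of the connection with
residues $ha_H$. That would require an analogue of
Lemma~\ref{lem:rig}.

The second consequence is a known result. Malle \cite{Mal} obtained it
by going through the classification of reflection groups, and
Theorem~\ref{thm:A} gives a reason for it. Introduce variables
$q_{H,l}$ ($0\le l<e_H$) which depend only on the $W$-orbit of $H$. The
\emph{generic Hecke algebra} $\mathcal H$ is the quotient of
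$\C[q^{\pm1}][B]$ by the relations
$\prod_l(\sigma-\zeta_H^lq_{H,l})=0$, where $\sigma$ is a braided
reflection around $H$. We use two facts about it.
\begin{enumerate}
\item The algebra $\mathcal H$ is free of rank $|W|$ over
$\C[q^{\pm1}]$. See \cite{Et} and the references there.
\item For some $n$, the irreducible characters of $\mathcal H$ over an
algebraic closure of $\C(q)$ take values in $\C[q^{\pm1/n}]$ on $B$.
This is due to Opdam \cite[Theorem 6.7 and its proof]{Op}. His
hypotheses hold by the first fact and \cite{Be}.
\end{enumerate}

\begin{prop}[Malle]
Let $K$ be the field generated by the character values of $W$, and let
$\nu$ be the number of roots of unity in $K$. Then the irreducible
characters of $\mathcal H$ take values in $K[q^{\pm1/\nu}]$ on $B$.
\end{prop}

\begin{proof}
Write $q_{H,l}=\exp(x_{H,l})$ with formal variables $x_{H,l}$. Let
$\epsilon_{H,l}\in K[\langle s_H\rangle]$ be the primitive idempotent on
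which $s_H$ acts by $\zeta_H^l$. The elements
$e_H\sum_lx_{H,l}\epsilon_{H,l}$ are $W$-equivariant. They satisfy
\eqref{eq:hol}, because their sum over $H\supset Z$ is central in the
group algebra of the pointwise stabilizer of $Z$.

Substitute them for the $t_H$ in a rational associator. This gives a
homomorphism $B\to K[W][[x]]^\times$ which satisfies the Hecke relations.
By the first fact and Nakayama's lemma it induces an isomorphism
$\mathcal H\otimes\C[[x]]\simeq\C[W][[x]]$. So every irreducible
character of $\mathcal H$ takes values in $K[[x]]$ on $B$.

By the second fact such a value is a finite sum $\sum_ac_aq^a$ with
rational exponents $a$. The series $q^a$ are linearly independent and
have rational coefficients, so $c_a\in K$. The substitution
$q_{H,l}^{1/n}\mapsto e^{2\pi i/n}q_{H,l}^{1/n}$ permutes the
irreducible characters. Therefore $c_ae^{2\pi ia_{H,l}}\in K$ as well.
If $c_a\neq0$, it follows that $\nu a_{H,l}\in\Z$.
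\end{proof}

\end{document}
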